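\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{slashed}

\newcommand{\Abs}{\mathrm{Abs}\,}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large {\bf A Lower Bound on Lepton Transmutation in\\[6pt]
$e^+e^-$ Collision and Vector Boson Decay}}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}

\begin{abstract}

Bordes, Chan and Tsou estimated the flavour violation (transmutation) which
a rotating lepton mass matrix gives in $e^+e^-$ collision and vector boson
decay. They warned that other rotation effects might cancel it, so that a
negative search could not exclude the rotation. We remove this reservation,
to one-loop order, for rotation driven by any set of neutral spin-0 bosons
heavier than the $\tau$, with arbitrary complex Yukawa couplings. Whatever
the boson spectrum, the absorptive part of the Pauli transition form factor
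is given by the derivative of a momentum-dependent mass matrix, up to lepton
mass corrections which we bound. With all vertex and wave function effects
included, the one-photon rate into $\mu^\pm\tau^\mp$ relative to that into
$\mu^+\mu^-$ is then at least $4\pi^2(m_\tau^2/s)|d\theta/d\ln s|^2$ times a
known kinematic factor, where $\theta$ is the rotation angle of a hermitian
mass matrix. The coefficient is the best possible. For bosons light compared
with $\sqrt{s}$, the earlier estimate is added to this bound. The rotation
curve fitted to fermion masses and mixings, read as a function of momentum,
gives at least 47 fb at 10.58 GeV, against an experimental limit of 3.8 fb.
A sum rule for $\tau\to\mu\gamma$ further restricts any rotation which never
reverses its sense to less than $10^{-7}$ at that scale. Rotation by very
heavy bosons, which appears only as a dependence on the subtraction point,
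is not excluded.

\end{abstract}

\end{titlepage}

\section{Introduction}

Yukawa couplings which are not aligned with the fermion mass matrix will in
general make its eigenvectors turn in generation space as the scale changes.
Bordes, Chan and Tsou have argued that such a rotation, if fast enough, can
account for both the mass hierarchy and the mixing of quarks and leptons, and
have extracted the required rotation curve from the data \cite{evidence}.
One would like to test this hypothesis directly.

The test they proposed in \cite{kinematic} is lepton ``transmutation'', for
example in the reaction:
\begin{equation}
e^+e^- \longrightarrow \mu^+\tau^-,\ \tau^+\mu^-,
\label{reaction}
\end{equation}
or in the decay of a vector boson into the same channels. Let $R$ be the rate
for the two charge modes together, divided by the rate for a pair of massless
leptons, and put $r=m_\tau^2/s$. Suppose the $\tau$ eigenvector has turned
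towards the $\mu$ by a small angle $\theta$ at the scale $\sqrt{s}$. By
inserting the rotated mass matrix in the tree amplitude, they found, to
leading order in $r$:
\begin{equation}
R_{\rm kin} = 4r\,\theta^2 .
\label{Rkin}
\end{equation}
This gave about 80 fb for each mode of (\ref{reaction}) at 10.58 GeV.

As the same authors stressed, (\ref{Rkin}) is only an estimate. The loops
which turn the mass matrix also correct the vertices and wave functions, and
these corrections might cancel the effect. In their Dualized Standard Model
(DSM) they found such a cancellation, up to terms of order $s/M^2$, $M$ being
the large mass of the exchanged bosons \cite{dsm}. Hence the later limit of
3.8 fb on (\ref{reaction}) from BaBar \cite{babar}, and the limits on
$\Upsilon$ decays from Belle \cite{belle1,belle2}, do not by themselves bound
the rotation. Nor do the indirect constraints from $\tau$ decay
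\cite{nussinov,calibbi}, which are upper bounds on rates and can themselves
be weakened by cancellations \cite{calibbi}. What is needed is a lower bound
on the rate in terms of the rotation alone.

In this paper we derive such a bound. We let the rotation be driven by any
number of neutral spin-0 bosons, with any masses above $m_\tau$ and any
complex Yukawa matrices, and we compute the complete one-photon amplitude to
one loop. Let $\theta(Q^2)$ be the angle turned at momentum $Q$ and
$u=d\theta/d\ln Q^2$ the rotation speed, with thresholds treated as specified
in Sections 2 and 3. For a hermitian mass matrix, as in \cite{kinematic}, the
result is:
\begin{equation}
R \;\ge\; 4r f(r)\left(|\theta-\epsilon|^2+\pi^2|u|^2\right)
  \;\ge\; 4\pi^2 r f(r)\,|u|^2,
\qquad f(r)=\frac{(1-r)^4}{1+r/2},
\label{main}
\end{equation}
everything being taken at $Q^2=s$. Here $\epsilon$ is an integral over the
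rotation curve which measures its departure from uniform speed. The masses
and couplings of the bosons enter only through that curve. For light bosons
$\epsilon$ is negligible, so that the estimate (\ref{Rkin}) becomes a lower
bound and acquires an extra term. For a general spectrum the first term can
be cancelled, but the second cannot.

Several of the ingredients are known. One-loop transition form factors from
spin-0 exchange have been calculated before, see e.g.\ \cite{bauer}. Bounding
a rate by an absorptive part is familiar from $K_L\to\mu^+\mu^-$
\cite{sehgal}. Radiative masses are known to be accompanied by dipole moments,
with a model-dependent coefficient \cite{czarnecki}. Closest in idea is the
work of Caron-Huot and Wilhelm \cite{caronhuot}, who obtained anomalous
dimensions in massless theories, including that of the mass operator, from
the absorptive parts of form factors. What is new here, to our knowledge, is
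the identity (\ref{identity}) below, together with the bounds which follow
from it. It ties the mass matrix to an electromagnetic form factor, and holds
for every ratio of boson mass to energy.

Throughout, rotation means a dependence of the lepton propagator on momentum.
In minimal subtraction the mass matrix goes on turning with the subtraction
point even far below the masses of the bosons responsible. That dependence is
absent from the propagator, and our bounds do not restrict it. The DSM with
heavy bosons is of this kind, so there is no conflict with \cite{dsm}.

\section{The Rotating Mass Matrix}

We take $\psi=(e,\mu,\tau)$ with mass matrix
$m={\rm diag}(m_e,m_\mu,m_\tau)$, coupled to finitely many real neutral
fields $\phi_a$ thus:
\begin{equation}
{\cal L}_Y=-\sum_a\phi_a\,\bar\psi\,\Gamma_a\psi,\qquad
\Gamma_a=Y_aP_R+Y_a^\dagger P_L ,
\label{yukawa}
\end{equation}
where $P_{R,L}=(1\pm\gamma_5)/2$ and the $Y_a$ are arbitrary $3\times3$
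matrices. The masses $M_a$ are assumed to exceed $m_\tau$, so that no lepton
can decay into a $\phi_a$. A loop made of the boson $a$ and the lepton $j$
enters the transition $\beta\to\alpha$ through the products:
\begin{equation}
c_L=\frac{(Y_a)_{\alpha j}(Y_a^\dagger)_{j\beta}}{16\pi^2},\qquad
d_L=\frac{(Y_a)_{\alpha j}\,m_j\,(Y_a)_{j\beta}}{16\pi^2},
\label{cd}
\end{equation}
and through $c_R,d_R$, obtained from these by
$Y_a\leftrightarrow Y_a^\dagger$. An unlabelled sum will run over $a$ and $j$.
We write $M$ for $M_a$, and $X$ for either $L$ or $R$.

At $p^2=-Q^2$ the one-loop self-energy is:
\begin{equation}
\Sigma(p)=\frac{1}{16\pi^2}\sum_a\int_0^1\!dx\;\Gamma_a\,(x\slashed{p}+m)
\ln\!\left[xM^2+(1-x)m^2+x(1-x)Q^2\right]\Gamma_a ,
\label{selfenergy}
\end{equation}
apart from constant mass and kinetic terms. These include the tadpoles, and
are removed by redefining the fields and $m$ \cite{fkw}. Write the inverse
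propagator as:
\begin{equation}
\slashed{p}-m-\Sigma(p)=\slashed{p}\,(A_LP_L+A_RP_R)-BP_R-B^\dagger P_L .
\end{equation}
To have an evolution equation linear in $m$, we follow the usual practice of
dropping the lepton masses inside the logarithm. The boson masses are kept.
Normalizing at $Q=0$ and putting $t=1-x$, we have:
\begin{align}
(A_X)_{\alpha\beta}&=\delta_{\alpha\beta}
  -\sum c_X\int_0^1\!dt\,(1-t)\ln(1+tQ^2/M^2),\nonumber\\
B_{\alpha\beta}&=m_{\alpha\beta}+\sum d_L\int_0^1\!dt\,\ln(1+tQ^2/M^2).
\label{AB}
\end{align}

The running mass matrix in a momentum subtraction scheme is then:
\begin{equation}
\overline m(Q^2)=Z_L^{-1/2}BZ_R^{-1/2},\qquad Z_X=(1+\kappa D)A_X,\qquad
D=\frac{d}{d\ln Q^2}.
\end{equation}
The constant $\kappa$ is a convention for normalizing the fields, common
choices being $0$ \cite{georgi} and $1/2$ \cite{martinelli}. It affects only
the way in which a boson switches on as $Q$ passes $M$. We choose
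$\kappa=-1$. With $\rho=M^2/Q^2$ and $\xi=t/(\rho+t)$, one has
$D\ln(1+t/\rho)=\xi$ and $(1-D)\xi=\xi^2$, so that to one loop:
\begin{equation}
D\,\overline m_{\alpha\beta}
=\sum\left[d_L\,h_0+\tfrac12(m_\beta c_L+m_\alpha c_R)\,g_0\right],
\label{rge}
\end{equation}
where
\begin{equation}
h_0=\int_0^1\!dt\,\frac{t}{\rho+t},\qquad
g_0=\int_0^1\!dt\,\frac{t^2(1-t)}{(\rho+t)^2}.
\label{h0g0}
\end{equation}
For $Q\ll M$ the boson decouples. For $Q\gg M$ we have $h_0\to1$ and
$g_0\to\frac12$, and its contribution to $16\pi^2\,d\overline m/d\ln Q$ takes
the familiar form $2YmY+\frac12(YY^\dagger m+mY^\dagger Y)$, as it does for
any $\kappa$.

Now take $\beta=\tau$ and $\alpha=e$ or $\mu$, and neglect $m_e$ and $m_\mu$.
By first order perturbation theory, the $\tau$ eigenvectors of
$\overline m\,\overline m^\dagger$ and $\overline m^\dagger\overline m$ turn
towards $\alpha$ at the speeds $v_L=D\overline m_{\alpha\tau}/m_\tau$ and
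$v_R=D(\overline m^\dagger)_{\alpha\tau}/m_\tau$ respectively, that is:
\begin{equation}
v_X=\sum\left[\frac{d_X}{m_\tau}\,h_0+\frac{c_X}{2}\,g_0\right].
\label{v}
\end{equation}
The two speeds are equal when the mass matrix is hermitian.

\section{The Transmutation Amplitude}

Consider the photon vertex for $\ell_\beta(p)\to\ell_\alpha(p')$ with
$\alpha\neq\beta$, both leptons on shell, $q=p'-p$ and $s=q^2$. Terms
proportional to $q^\mu$ do not contribute against a conserved current and
will be dropped. The vertex then has the form:
\begin{equation}
\Lambda^\mu=P_R\left[\gamma^\mu G_L-(p+p')^\mu T_L\right]
           +P_L\left[\gamma^\mu G_R-(p+p')^\mu T_R\right],
\label{vertex}
\end{equation}
where, by the Gordon identity, the $T_X$ are the Pauli form factors.
Counterterms and self-energy insertions on the external lines add only
constants to the $G_X$. In particular, no rotation of the wave functions can
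alter the $T_X$.

In the vertex diagram, assign the Feynman parameter $x$ to the boson, and
$y,z$ to the lepton lines adjoining $p',p$, with $x+y+z=1$. The loop
integration gives, up to further constants in the $G_X$:
\begin{equation}
\Lambda^\mu=\frac{1}{16\pi^2}\sum_a\int\!dy\,dz\;\Gamma_a
\left[\frac{(\slashed{K}'+m)\gamma^\mu(\slashed{K}+m)}{\Delta}
-\gamma^\mu\ln\Delta\right]\Gamma_a ,
\label{loop}
\end{equation}
with $K=xp-yq$, $K'=xp'+zq$ and, for the internal lepton $j$:
\begin{equation}
\Delta=\Delta_0-yzs,\qquad
\Delta_0=x(M^2-ym_\alpha^2-zm_\beta^2)+(1-x)m_j^2>0 .
\label{Delta}
\end{equation}
The prescription $s\to s+i0$ is understood. Replacing $2p^\mu$ and $2p'^\mu$
by $(p+p')^\mu$, one finds:
\begin{align}
\slashed{K}'\gamma^\mu+\gamma^\mu\slashed{K}
&=\slashed{p}'\gamma^\mu+\gamma^\mu\slashed{p}-(1-x)(p+p')^\mu,\nonumber\\
\slashed{K}'\gamma^\mu\slashed{K}
&=x\,\slashed{p}'\gamma^\mu\slashed{p}
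 +(xym_\alpha^2+xzm_\beta^2+yzs)\gamma^\mu\nonumber\\
&\quad-x(y\slashed{p}'+z\slashed{p})(p+p')^\mu .
\end{align}
The Dirac equation then yields:
\begin{equation}
T_L=\sum\int\!dy\,dz\,\frac{N_L}{\Delta},\qquad
N_L=(1-x)\,d_L+xz\,m_\beta c_L+xy\,m_\alpha c_R ,
\label{T}
\end{equation}
and
\begin{align}
G_L={\rm const}+\sum\int\!dy\,dz\,\bigg\{
&c_L\left[\frac{m_j^2+xym_\alpha^2+xzm_\beta^2+yzs}{\Delta}-\ln\Delta\right]
\nonumber\\
&+\frac{x\,m_\alpha m_\beta c_R+m_\beta d_L+m_\alpha d_R}{\Delta}\bigg\},
\label{G}
\end{align}
and the same with $L\leftrightarrow R$. The constants are fixed by current
conservation at $s=0$, which for $m_\alpha=0$ reads $G_X(0)=m_\beta T_X(0)$.

The absorptive part $\Abs T_X$ is obtained by replacing $1/\Delta$ with
$\pi\delta(\Delta)$. It differs from the imaginary part when the couplings
are complex. To evaluate it, put $m_\alpha=0$ in $\Delta$, and let
$\rho=M^2/s$, $r=m_\beta^2/s$ and $r_j=m_j^2/s$. On eliminating $y$, $\Delta$
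becomes linear in $x$:
\begin{equation}
\Delta=s\,(xE-n),\qquad E=\rho-r_j+(1-r)z,\qquad n=z(1-z)-r_j .
\end{equation}
Since $\Delta>0$ at $x=1-z$, it has a zero in the range of integration just
when $n>0$, namely at $x=n/E$. Hence:
\begin{align}
h&\equiv\frac s2\int\!dy\,dz\,(1-x)\,\delta(\Delta)
 =\frac12\int_{n>0}\!dz\,\frac{E-n}{E^2}
 =\frac{1}{1-r}\int_{n>0}\!dz\,\frac{z-r/2}{E},\nonumber\\
g&\equiv s\int\!dy\,dz\,xz\,\delta(\Delta)
 =\int_{n>0}\!dz\,\frac{z\,n}{E^2}.
\label{hg}
\end{align}
In the first line the term $n/E^2$ has been integrated by parts, $n$ being
zero at both ends.

Let us now drop all lepton masses in $\Delta$, as we did in the self-energy.
Then $E=\rho+z$ and $n=z(1-z)$, so that $h$ and $g$ are precisely the
functions $h_0$ and $g_0$ of (\ref{h0g0}). The $xy$ term in $N_L$ also gives
$g_0$, by the symmetry $y\leftrightarrow z$. Comparison with (\ref{rge}) gives
the identity on which this paper rests:
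\begin{equation}
\Abs T_L(s)=2\pi\left.\frac{d\,\overline m_{\alpha\beta}}{dQ^2}
\right|_{Q^2=s},\qquad
\Abs T_R(s)=2\pi\left.\frac{d\,(\overline m^\dagger)_{\alpha\beta}}{dQ^2}
\right|_{Q^2=s}.
\label{identity}
\end{equation}
It holds loop by loop, for every value of $M^2/s$. Loops which cancel one
another in the absorptive part therefore cancel in the rotation too.

From here on $\beta=\tau$. To restore the lepton masses, we define:
\begin{equation}
u_X(s)=\frac{s\,\Abs T_X(s)}{2\pi m_\tau}
      =\sum\left[\frac{d_X}{m_\tau}\,h+\frac{c_X}{2}\,g\right],
\qquad
\theta_X(s)=\int_0^s\frac{ds'}{s'}\,u_X(s'),
\label{u}
\end{equation}
the second form of $u_X$ being for $m_e=m_\mu=0$. This is the speed (\ref{v})
with lepton thresholds included. At scales of order $m_\tau$, where every
running mass depends on convention, (\ref{u}) is our convention. At higher
scales each of its terms equals the corresponding term of (\ref{v}) times
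$1+O(r\ln r)$, uniformly in $M$, as we shall show with explicit constants in
Section 5. Note that $u_X$ is bounded at large $s$ and vanishes like a power
at small $s$.

The rotation determines the rest of $T_X$ as well. Since $\Delta_0>0$, we
have:
\[
\frac{1}{\Delta_0-yzs-i0}
=\int_0^\infty\!ds'\,\frac{\delta(\Delta_0-yzs')}{s'-s-i0},
\]
and therefore, with no subtraction and no neglect of any mass:
\begin{equation}
T_X(s)=2m_\tau\int_0^\infty\frac{d\theta_X(s')}{s'-s-i0}.
\label{dispersion}
\end{equation}
Put $s'=se^{\pm\lambda}$ and use $1/(e^{-\lambda}-1)=-1-1/(e^\lambda-1)$.
This gives:
\begin{equation}
\frac{s\,T_X(s)}{2m_\tau}=-\theta_X(s)+\epsilon_X(s)+i\pi u_X(s),
\label{Ttheta}
\end{equation}
with
\begin{equation}
\epsilon_X(s)=\int_0^\infty\!d\lambda\;
\frac{u_X(se^{\lambda})-u_X(se^{-\lambda})}{e^\lambda-1}.
\label{epsilon}
\end{equation}

\section{Spin-summed Cross Sections and their Lower Bound}

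We turn to $e^+e^-\to\gamma^*\to\mu^-\tau^+$, neglecting $m_\mu$ in the
kinematics. As in \cite{kinematic}, we leave out $Z$ exchange and any direct
flavour-changing exchange with the beams. The latter is absent if the
$\phi_a$ do not couple to the electron. The terms $L$ and $R$ in
(\ref{vertex}) give muons of opposite helicity and do not interfere. In the
cm frame the muon has momentum $\frac12(1-r)\sqrt{s}$ along a unit vector
$\hat{\bf p}$. Taking the trace, one finds for the symmetric spatial part of
the spin-summed lepton tensor:
\begin{equation}
W^{ik}=s(1-r)\sum_X\left[(\delta^{ik}-\hat p^i\hat p^k)|G_X|^2
+\hat p^i\hat p^k|H_X|^2\right],
\end{equation}
where
\begin{equation}
H_X=\sqrt r\,G_X+(1-r)\sqrt s\,T_X .
\end{equation}
Contracting with the beam tensor and including the phase space factor $1-r$,
we obtain:
\begin{equation}
\frac{d\sigma}{d\cos\vartheta}=\frac{3}{16}\,\sigma_0(1-r)^2\sum_X
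\left[(1+\cos^2\vartheta)|G_X|^2+\sin^2\vartheta\,|H_X|^2\right],
\label{diff}
\end{equation}
where $\vartheta$ is the scattering angle and
$\sigma_0=4\pi\alpha_{\rm em}^2/3s$. Thus:
\begin{equation}
\frac{\sigma}{\sigma_0}=\frac{(1-r)^2}{4}\sum_X\left(2|G_X|^2+|H_X|^2\right).
\label{total}
\end{equation}

The $G_X$ are not fixed by the rotation, and this is where a cancellation
might be sought. However, the Cauchy--Schwarz inequality gives:
\[
(1-r)^2s\,|T_X|^2=|H_X-\sqrt r\,G_X|^2
\le\left(1+\frac r2\right)\left(|H_X|^2+2|G_X|^2\right).
\]
So, whatever the $G_X$ may be:
\begin{equation}
\frac{\sigma}{\sigma_0}\ge\frac{f(r)}{4}\sum_Xs\,|T_X|^2
=r f(r)\sum_X|\theta_X-\epsilon_X-i\pi u_X|^2 .
\label{onemode}
\end{equation}

With complex couplings the terms on the right could still cancel in one
charge mode, but they cannot do so in both. A $CP$ transformation shows that
the rate for $\mu^+\tau^-$ is the rate for $\mu^-\tau^+$ with every $Y_a$
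replaced by $Y_a^*$. This conjugates $\theta_X$, $\epsilon_X$ and $u_X$,
since they are real linear combinations of the products (\ref{cd}). Now
$|a-ib|^2+|a^*-ib^*|^2=2|a|^2+2|b|^2$ for any complex $a$ and $b$. Adding
the two modes, we arrive at:
\begin{equation}
R\;\ge\;2rf(r)\sum_X\left(|\theta_X-\epsilon_X|^2+\pi^2|u_X|^2\right)
\;\ge\;2\pi^2rf(r)\left(|u_L|^2+|u_R|^2\right).
\label{bound}
\end{equation}
When the left- and right-handed rotations are equal, this is (\ref{main}).
Four remarks will show what it contains.

First, it includes the results of \cite{kinematic} and \cite{dsm} as opposite
limits. If $M^2\ll s$ for all the bosons, then $u_X(s')$ differs from a
constant by $O[(M^2/s')\ln(s'/M^2)]$ for $s'\gg M^2$. Hence
$\epsilon_X=O[(M^2/s)\ln^2(s/M^2)]$, and the first term of (\ref{bound})
reproduces (\ref{Rkin}). In this limit the other rotation effects can only
increase the rate. If instead $M^2\gg s$ for all the bosons, then $\theta_X$,
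$u_X$ and $\epsilon_X$ are at most of order $s/M^2$, up to a logarithm. This
is the suppression found in \cite{dsm}, and we see that the rotation with
momentum is suppressed along with the amplitude.

Second, the coefficient $2\pi^2$ cannot be improved. Take a single boson
coupled to $(\mu,\tau)$ by the real matrix:
\begin{equation}
Y=\begin{pmatrix}-y_1&y_2\\ y_2&y_1\end{pmatrix},
\end{equation}
and let $r\to0$ at fixed $\rho=M^2/s$. The $c_X$ of the $\mu$ and $\tau$
loops are opposite. By (\ref{G}), the $G_X$ are then of order $r$ up to
logarithms, and the first inequality in (\ref{bound}) becomes an equality at
leading order. Further, $u_X\to(y_1y_2/16\pi^2)h_0$, for which
(\ref{dispersion}) gives:
\begin{equation}
\epsilon_X-\theta_X=\frac{y_1y_2}{16\pi^2}
\int_0^1\!dt\,\frac{t}{\rho+t}\,\ln\frac{\rho}{t}.
\end{equation}
The integral is positive for $\rho\ge1$ and negative for small $\rho$. It
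therefore has a zero, at which the second inequality is an equality as well.
The same example shows that the rate can fall to the second term of
(\ref{main}) although $\theta\ne0$.

Third, loops in which the photon couples only to particles too heavy to be
pair-produced have no absorptive part. If present, they merely shift
$\epsilon_X$ and $G_X$. The last member of (\ref{bound}) remains a lower
bound, with $u_X$ the speed due to the couplings (\ref{yukawa}).

Fourth, there is a qualitative conclusion which does not depend on how the
running mass is defined: {\em if $R$ vanishes on any interval of energy above
threshold, then the $\mu\tau$ elements of the self-energy (\ref{selfenergy})
vanish identically, and it gives no $\mu\tau$ rotation in any scheme.} We
prove this for $m_e=m_\mu=0$, keeping $m_\tau$ exactly. By (\ref{onemode}),
$T_X$ vanishes on the interval. It then vanishes everywhere by analyticity,
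so that $u_X\equiv0$. For each distinct boson mass $M$, let $c'$ be the sum
of the $c_X$ over the $e$ and $\mu$ loops, and let $c,d$ be the sums of
$c_X,d_X/m_\tau$ over the $\tau$ loops. We must show that $c'=c=d=0$.

Below $s=4m_\tau^2$ only the light loops contribute, and (\ref{hg}) gives:
\[
\sum_M c'\int_0^1\!dz\,\frac{z^2(1-z)}{[M^2+z(s-m_\tau^2)]^2}=0 .
\]
Expanding about $s=m_\tau^2$, we get $\sum_Mc'M^{-2k}=0$ for all $k\ge2$, so
each $c'$ is zero. Above $4m_\tau^2$, an integration by parts in $g$ leaves:
\begin{equation}
\sum_M\int_{z_-}^{z_+}\!dz\,\frac{F(z)}{E}=0,\qquad
F(z)=(c+d)\left(z-\frac r2\right)-\frac32\,c\,z^2,
\label{tauloops}
\end{equation}
where $z_\pm=\frac12(1\pm\sqrt{1-4r})$. Regard this as a function of $z_-$,
with $z_+=1-z_-$ and $r=z_+z_-$. Each integral is a rational function plus:
\[
\frac{F(z_0)}{1-r}\,
\ln\frac{z_+(M^2z_-+m_\tau^2z_+^2)}{z_-(M^2z_++m_\tau^2z_-^2)},\qquad
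z_0=-\frac{M^2-m_\tau^2}{s-m_\tau^2}.
\]
The bracket in the numerator vanishes where
$z_-+1/z_-=2-M^2/m_\tau^2<1$. These points are different for different $M$
and have ${\rm Re}\,z_-<\frac12$, whereas the zeros of the bracket in the
denominator have ${\rm Re}\,z_->\frac12$. Each logarithm thus has a branch
point shared by no other. Continuing (\ref{tauloops}) around it shows that
$F(z_0)$ vanishes for all $s$. The term of order $1/s$ then gives $c+d=0$,
and what remains gives $c=0$, as required.

\section{The Bound at $\sqrt{s}=10.58$ GeV}

At this energy $r=0.0282$. Before using (\ref{bound}), we shall find how far
the speed $u_X$ can differ from the speed $v_X$ read off the propagator. By
(\ref{v}) and (\ref{u}), this means bounding $h/h_0$ and $g/g_0$ for all
$\rho>r$.

For an $e$ or $\mu$ loop we have $d_X=0$ and $E=\rho+(1-r)z$, so that
$1\le g/g_0\le(1-r)^{-2}$. For a $\tau$ loop put $w=\sqrt{1-4r}$ and
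$z=z_-+wt$. Then $n=w^2t(1-t)$ and $E=\rho+z_-^3+w(1-r)t$, and (\ref{hg})
becomes:
\begin{equation}
h=\frac{w}{1-r}\int_0^1\!dt\,\frac{wt+z_--r/2}{E},\qquad
g=w^3\int_0^1\!dt\,\frac{t(1-t)(wt+z_-)}{E^2}.
\end{equation}
Since $\rho>r$, we have:
\[
w(1-r)(\rho+t)\le E\le\eta\,(\rho+t),\qquad \eta=1+z_-^3/r .
\]
Also $wt+z_-\ge z_+t$ and, since $z_->r$, $wt+z_--r/2\ge(z_+-r/2)t$. It
follows that:
\begin{align}
\frac{w(z_+-r/2)}{(1-r)\eta}&\le\frac{h}{h_0}\le
\frac{w+(z_--r/2)I_h}{(1-r)^2},\nonumber\\
\frac{w^3z_+}{\eta^2}&\le\frac{g}{g_0}\le\frac{w(w+z_-I_g)}{(1-r)^2},
\label{ratios}
\end{align}
where $I_h$ and $I_g$ are the mean values of $1/t$ weighted with the
integrands of $h_0$ and $g_0$. Raising $\rho$ multiplies these weights by an
increasing function of $t$, and so lowers the means. They are therefore
bounded by their values at $\rho=r$:
\begin{equation}
I_h\le\frac{b}{1-rb},\qquad
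I_g\le\frac{(1+2r)b-2}{\frac12+3r-r(2+3r)b},\qquad b=\ln(1+1/r).
\end{equation}
All the ratios are thus $1+O(r\ln r)$ uniformly in $M$, as was claimed.

At 10.58 GeV we have $w=0.942$, $z_-=0.0291$, $I_h\le4.01$ and $I_g\le4.83$.
For $\tau$ loops this gives $0.92\le h/h_0\le1.07$ and
$0.80\le g/g_0\le1.08$, and for the light loops $1\le g/g_0\le1.06$. If $v_i$
denotes the separate terms in the sum (\ref{v}), then:
\begin{equation}
|u_X-0.94\,v_X|\le0.14\sum_i|v_i| .
\label{uv}
\end{equation}

BaBar finds that the cross section for (\ref{reaction}), with both charge
modes included, is below 3.8 fb at 90\% confidence level \cite{babar}. We take
this limit as quoted, without correcting it for angular acceptance or initial
state radiation. With $\sigma_0=0.776$ nb and $f(r)=0.879$, (\ref{bound})
turns it into a limit on the rotation itself:
\begin{equation}
\left(|u_L|^2+|u_R|^2\right)^{1/2}<3.2\times10^{-3}.
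\label{speedlimit}
\end{equation}

This may be compared with the curve fitted to fermion masses and mixings in
equation (22) of \cite{evidence}. There the mass matrix is hermitian, and the
angle measured from the direction of the top quark is:
\begin{equation}
\exp(-2.267-0.509\ln Q)-0.0075,
\label{fit}
\end{equation}
with the scale $Q$ in GeV. At 10.58 GeV the speed is $0.0079$, and the angle
turned since $Q=m_\tau$ is $0.046$. Identifying this speed with $u_L=u_R$, we
obtain from the last member of (\ref{bound}):
\begin{equation}
\sigma(\mu^+\tau^-)+\sigma(\tau^+\mu^-)\ge47\ {\rm fb},
\label{47}
\end{equation}
which is twelve times the experimental limit. If only the left-handed fields
rotate, the bound is halved. If the fitted speed is identified with $v_X$
instead, (\ref{uv}) gives 30 fb in place of (\ref{47}) when all the $v_i$ have
the same sign. On that reading the conflict could be avoided only if the
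rotation were itself a difference of larger opposite rotations, with
$\sum_i|v_i|>4|v_X|$.

The shape of the curve gives more. Suppose that $u=u_L=u_R$ is real and
non-negative, and that it does not increase above $Q=\sqrt s/2$, as is true of
(\ref{fit}). The numerator in (\ref{epsilon}) is then at most zero for
$\lambda<\ln4$, and at most $u(s)$ for larger $\lambda$. Hence
$\epsilon\le u(s)\ln\frac43=0.0023$, while $\theta\ge0.046$. The first
inequality in (\ref{bound}) now gives at least 190 fb for the two modes
together. For such a curve, therefore, the cross section cannot fall below the
80 fb per mode estimated in \cite{kinematic}.

\section{Vector Boson Decay and $\tau\to\mu\gamma$}

A vector quarkonium $V$ decays into leptons through a virtual photon with
$s=M_V^2$, and we again leave out any direct exchange of the $\phi_a$ with the
initial particles. Averaging over the polarizations of $V$ takes the trace of
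$W^{ik}$, just as the angular integration did in (\ref{total}). The hadronic
matrix element cancels against that for the $e^+e^-$ mode. Hence, for
$\ell=e$ or $\mu$:
\begin{equation}
{\rm BR}(V\to\ell^\pm\tau^\mp)\ge C_V\left(|u_L|^2+|u_R|^2\right),\qquad
C_V=2\pi^2rf(r)\,{\rm BR}(V\to e^+e^-),
\label{Vbound}
\end{equation}
where the $u_X$ are the speeds towards $\ell$ at the scale $M_V$.

Table \ref{table} gives the result for the $\Upsilon(1S)$ and $\Upsilon(2S)$,
using the masses 9.460 and 10.023 GeV and the $e^+e^-$ branching ratios 2.39\%
and 1.91\% \cite{pdg}. For the $\Upsilon(2S)$ the lower bound from (\ref{fit})
is about six times the limit from Belle. This confirms the conclusion of the
last section with a different experiment at a slightly different scale.

\begin{table}[ht]
\begin{center}
\begin{tabular}{||l||c|c||}
\hline\hline
 & $\Upsilon(1S)$ & $\Upsilon(2S)$\\
\hline\hline
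$C_V$ & $0.0142$ & $0.0103$\\
Speed from (\ref{fit}) & $0.0084$ & $0.0082$\\
Lower bound on branching ratio & $2.0\times10^{-6}$ & $1.4\times10^{-6}$\\
\hline
Experimental limit \cite{belle1,belle2}
 & $2.7\times10^{-6}$ & $2.3\times10^{-7}$\\
Resulting limit on $(|u_L|^2+|u_R|^2)^{1/2}$ & $0.014$ & $0.0048$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Bounds for $V\to\mu^\pm\tau^\mp$, summed over charges. The lower
bounds are for $u_L=u_R$, and the limits are at 90\% confidence level.}
\label{table}
\end{table}

The representation (\ref{dispersion}) holds also for a real photon. At $s=0$
the vertex (\ref{vertex}) is a pure dipole, with width
$\frac14\alpha_{\rm em}m_\tau^3\sum_X|T_X(0)|^2$. We thus have the sum rule:
\begin{equation}
\Gamma(\tau\to\mu\gamma)=\alpha_{\rm em}\,m_\tau^5\sum_X
\left|\int_0^\infty\frac{d\theta_X(Q^2)}{Q^2}\right|^2 .
\label{sumrule}
\end{equation}
As a check on the normalization, the $\tau$ loop of one heavy boson with real
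$Y_{\tau\tau}$ gives in (\ref{T}):
\[
T_L(0)=\frac{m_\tau Y_{\mu\tau}Y_{\tau\tau}}{16\pi^2M^2}
\left(\ln\frac{M^2}{m_\tau^2}-\frac43\right),
\]
which reproduces the known one-loop width \cite{harnik}.

The best limit on the branching ratio is $4.2\times10^{-8}$ from Belle
\cite{belletau}, the recent one from Belle II being $9.5\times10^{-8}$
\cite{belleII}. With the total width $2.27\times10^{-12}$ GeV \cite{pdg}, each
integral in (\ref{sumrule}) is below $8.6\times10^{-10}\ {\rm GeV}^{-2}$ in
modulus. Suppose that $u_X$ is real and of one sign up to some scale $Q_1$,
and that $|u_X|\le u_{\max}$ beyond. For $Q\le Q_1$, the part of the integral
below $Q_1$ is at least $|\theta_X(Q^2)|/Q^2$ in modulus, and the rest is at
most $u_{\max}/Q_1^2$. Therefore:
\begin{equation}
|\theta_X(Q^2)|\le Q^2\left(8.6\times10^{-10}\ {\rm GeV}^{-2}
+\frac{u_{\max}}{Q_1^2}\right).
\label{anglelimit}
\end{equation}
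A rotation which never reverses has thus turned by less than $10^{-7}$ at
10.58 GeV. If it keeps its sense only up to 175 GeV, the upper end of the fit
(\ref{fit}), then an angle of $0.046$ would need $u_{\max}>12$, far outside
perturbation theory. These limits are much stronger than (\ref{speedlimit}),
but they assume more. They involve the sign of $u_X$ down to scales of order
$m_\tau$ and below, where the convention (\ref{u}) matters, whereas
(\ref{speedlimit}) refers to one scale only.

\section{Concluding Remarks}

When the lepton mass matrix is turned by neutral spin-0 bosons, its rotation
curve determines the Pauli transition form factors, and these in turn bound
the transmutation rate from below. Vertex and wave function effects cannot
remove the term proportional to the square of the rotation speed. A negative
search is therefore a limit on that speed. The searches already made exclude
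the curve of \cite{evidence} as a rotation with momentum driven in this way.

The derivation is to lowest order in the Yukawa couplings and concerns the
annihilation through one photon. It does not cover rotation driven by vector
bosons or by new charged particles. Nor does it cover $Z$ decay, for which the
electroweak charges of the $\phi_a$ would have to be specified, or the
exchange diagram in $e^+e^-\to e\tau,\,e\mu$. A scheme which relies on a fast
rotation must therefore either use a mechanism outside the class treated here,
or take the scale on which its mass matrix depends to be something other than
the momentum in the lepton propagator.

\end{document}
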